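# Planar graphs are L-graphs: a proof by a single induction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gonçalves, Isenmann and Pennarun proved that every planar graph is an intersection graph of axis-parallel L-shapes. We give a short, self-contained proof. It consists of one induction, whose step places three smaller drawings side by side. It needs no reduction to 4-connected triangulations and no regions reserved for faces. Trimming the same drawing gives their second theorem, that triangle-free planar graphs are contact graphs of L-shapes and axis-parallel segments.

## 1. Introduction

Graphs are finite and simple. An *L* is the union of a horizontal and a vertical segment, both of positive length, such that the left end of the first is the lower end of the second. This point is its *corner*.

**Theorem A.** *Every planar graph is the intersection graph of a family of L's, any two of which have at most one common point.*

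**Theorem B.** *Every triangle-free planar graph is the contact graph of a family of L's, vertical segments and horizontal segments. That is, it is their intersection graph, and every point common to two of them is an end of one of the two.*

### Previous work

Chalopin, Gonçalves and Ochem [3] represented planar graphs by curves that pairwise cross at most once. Chalopin and Gonçalves [2] proved Scheinerman's conjecture that straight segments suffice. Chaplick and Ueckerdt [4] represented planar graphs by axis-parallel paths with at most two bends, and Biedl and Derka [1] did so with at most one crossing per pair. Felsner, Knauer, Mertzios and Ueckerdt [5] represented planar 3-trees by L's.

Theorems A and B answer conjectures of [4]. They are due to Gonçalves, Isenmann and Pennarun [6, Theorems 2 and 1]. (For triangle-free graphs, [6] also mentions an unpublished 2015 thesis of Kapelle, which I have not seen.) Theorem A implies Scheinerman's conjecture, since every intersection graph of L's is an intersection graph of segments [7].

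To my knowledge, the proof of Theorem A in [6] is the simplest so far. It has three stages.

1. A lemma decomposes "2-sided near-triangulations", which have no separating triangles, by two removal operations and a cutting operation.
2. An induction along this decomposition builds the L's together with pairwise disjoint *anchors*, one for each inner face. Anchors come in two types and adapt the private regions of [5].
3. A second induction inserts the interior of each separating triangle next to an anchor.

Theorem B is proved there by a third induction, on contact systems of thick L's, followed by a thinning procedure.

### What is new

The contribution of this note is a simpler proof. One induction, Proposition 1, replaces all three stages.

The main change concerns the removal of a boundary vertex. We move the boundary to a *shortest* path through its neighbours. The region that this path skips is another instance of the same problem, and can be drawn in its own rectangle. Separating triangles then need no attention, so the anchors and the second induction disappear. The same step absorbs the cutting operation. We also leave the edges of the two boundary paths unrepresented, which lets us join drawings simply by prolonging parallel segments.

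Theorem B requires no further construction: we only cut off loose ends.

Several ideas come from [6]: inducting on discs bounded by two induced paths, placing these paths at the bottom and on the left, removing the last vertex of one path, and cutting at a first neighbour on the other. No result of [6] is used. We use only the Jordan curve theorem and the fact that a plane graph on at least three vertices extends to a triangulation by adding edges.

## 2. Patches and their drawings

A *patch* $(T;A,B)$ is a plane graph $T$ with two disjoint **induced** paths $A=a_1\dots a_p$ and $B=b_1\dots b_q$, where $p,q\ge1$, such that either

- $T$ is the single edge $a_1b_1$, or
- the outer face is bounded by the cycle $a_1\dots a_p\,b_q\dots b_1$, and all inner faces are triangles.

Separating triangles and chords between $A$ and $B$ are allowed. A vertex on neither $A$ nor $B$ is *inner*. An edge on neither $A$ nor $B$ is *required*.

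A *drawing* of the patch in an axis-parallel rectangle $R$ assigns to each vertex a shape in $R$, subject to the following conditions. We give a vertex and its shape the same name.

- **(D1)** The shapes $a_1,\dots,a_p$ are vertical segments starting on the bottom side, in this order from right to left. The shapes $b_1,\dots,b_q$ are horizontal segments starting on the left side, in this order from top to bottom. The shape $a_1$ is the whole right side and $b_1$ is the whole top side. None of these shapes contains the lower left corner of $R$.
- **(D2)** Each inner vertex is an L whose corner lies in the interior of $R$.
- **(D3)** Two shapes meet if and only if their vertices are joined by a required edge. Parallel segments of different shapes are disjoint.

We use three immediate observations.

*Symmetry.* Reflection in the line $y=x$ maps L's to L's, and turns a drawing of $(T;A,B)$ into one of $(T;B,A)$.

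*Stretching.* Applying an increasing bijection of $\mathbb R$ to either coordinate preserves drawings. So if a drawing exists, we may prescribe $R$. We may also prescribe any decreasing sequence of heights for $b_2,\dots,b_q$ strictly between the top and the bottom of $R$.

*Spanning.* If $b_i$ is adjacent to $a_1$, then $b_i$ spans the full width of $R$.

**Proposition 1.** *Every patch has a drawing.*

**Proof.** We use induction on the number of vertices. A single edge is drawn as the right and top sides of a rectangle. Suppose now that $T$ has at least three vertices.

**Step 1: choose a vertex.** A *bypass of $a_p$* is a path from $a_p$ to some $b_i$ with $i<q$ that is either

- a single edge, or
- a two-edge path whose middle vertex is inner and is not adjacent to $b_q$.

Define a bypass of $b_q$ symmetrically.

The vertices $a_p$ and $b_q$ cannot both have a bypass. Otherwise the four ends of the two bypasses would be distinct and would alternate on the outer cycle. By planarity the bypasses would share a vertex, necessarily the middle vertex of both. That vertex would be both adjacent and non-adjacent to $b_q$.

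By symmetry, assume that $a:=a_p$ has no bypass. Then $p\ge2$, since otherwise $q\ge2$ and the edge $a_1b_1$ is a bypass.

If $a$ has degree two, draw the patch $(T-a;A-a,B)$. Widen the rectangle to the left and prolong the segments of $B$ to the new left side. In the middle of the new strip, draw $a$ as a vertical segment from the bottom side up to $b_q$. This is a drawing of $T$.

Otherwise, the neighbours of $a$ in rotational order form a path $b_q\,u_1\dots u_m\,a_{p-1}$ with $m\ge1$. All the $u_i$ are inner, because $A$ is induced and $a$ has no bypass.

**Step 2: cut into three patches.** Let
$$b_q=x_0,\ x_1,\ \dots,\ x_r=u_m$$
be a shortest path from $b_q$ to $u_m$ in the subgraph induced by $\{b_q,u_1,\dots,u_m\}$. Let $j$ be the least index such that $b_j$ is adjacent to $x_1$.

The path $x_0\dots x_r\,a_{p-1}$ cuts $T$ into two discs. The disc containing $a$ consists of the face $a\,x_r\,a_{p-1}$ and the piece $T_2$ in the table below. The edge $x_1b_j$ cuts the other disc into the pieces $T_1$ and $T_3$. If $j=q$, then $T_1$ is just this edge.

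| piece | first boundary path | second boundary path |
|---|---|---|
| $T_1$ | $x_1$ | $b_j\dots b_q$ |
| $T_2$ | $a$ | $x_0\,x_1\dots x_r$ |
| $T_3$ | $a_1\dots a_{p-1}$ | $b_1\dots b_j\,x_1\dots x_r$ |

All six paths are induced. Since shortest paths are induced, we need only examine edges between $b_1\dots b_j$ and $x_1\dots x_r$. By the choice of $j$, the only such edge at $x_1$ is $x_1b_j$. For $k\ge2$, the vertex $x_k$ is not adjacent to $x_0=b_q$. Hence it is not adjacent to any $b_i$ with $i<q$ either, since $a\,x_k\,b_i$ would be a bypass.

So the three pieces are patches. Each is smaller than $T$, because $T_1$ and $T_3$ miss $a$, while $T_2$ misses $a_1$.

The inner vertices of $T$ are those of the pieces together with $x_1,\dots,x_r$. Every edge except $aa_{p-1}$ lies in a piece, and the edges $x_1b_j$ and $x_1b_q$ are required in $T_1$. The table therefore shows:

> $(*)$ The required edges of $T$ are the required edges of the three pieces, together with $x_1x_2,\dots,x_{r-1}x_r$.

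**Step 3: assemble.** Assign height $q+1-i$ to each $b_i$, so that $x_0=b_q$ has height $1$. Assign height $-k$ to $x_k$ for $1\le k\le r$. By induction and stretching, draw $T_1,T_2,T_3$ in the disjoint rectangles
$$
\begin{aligned}
R_1&=[0,\,1]\times[0,\,q+1-j],\\
R_2&=[r+1,\,r+2]\times[-r-1,\,1],\\
R_3&=[r+3,\,r+4]\times[-r-1,\,q],
\end{aligned}
$$
with the vertices of each second boundary path at their assigned heights. Then make the following additions.

- To each of $b_1,\dots,b_j$, add the horizontal segment at its height from the line $x=0$ to the left side of $R_3$.
- To $b_q$, add the horizontal segment at its height from the line $x=0$ to the left side of $R_2$.
- To each $x_k$ with $1\le k\le r$, add the L with corner $(k,-k)$ whose vertical arm has length $1$ and whose horizontal arm ends on the left side of $R_3$.

The shape of a vertex is the union of everything assigned to it.

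```
b1  ───────────────────────────────────────────────────────┐
                                               ░░░░░░░░░░░░│
b2  ──────────┬────────────────────────────────░░░░░░░░░░░░│
    ░░░░░░░░░░│                                ░░░░░░░░░░░░│
b3  ──░ T1 ░░░│                                ░░░░░░░░░░░░│
b4  ──────────┼──────────────────────────┐     ░░░░░░░░░░░░│
    ░░░░░░░░░░│                ░░░░░░░░░░│     ░░░░ T3 ░░░░│
              │                ░░░ T2 ░░░│     ░░░░░░░░░░░░│
           x1 └─────┬────────────────────┼─────░░░░░░░░░░░░│
                    │          ░░░░░░░░░░│     ░░░░░░░░░░░░│
                 x2 └─────┬──────────────┼─────░░░░░░░░░░░░│
                          │    ░░░░░░░░░░│     ░░░░░░░░░░░░│
                       x3 └──────────────┼─────░░░░░░░░░░░░│
                               ░░░░░░░░░░│     ░░░░░░░░░░░░│
                                         a                 a1
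```

*Figure 1. The assembly for $q=4$, $j=2$, $r=3$. The shaded rectangles are drawn by induction.*

We claim that this is a drawing of $T$ in $R=[0,r+4]\times[-r-1,q]$.

Each $b_i$ is one horizontal segment starting at $x=0$, and $b_1$ is the top side of $R$. The segment $a$ is the right side of $R_2$, so it starts on the bottom of $R$, to the left of $a_{p-1},\dots,a_1$. Each $x_k$ with $k\ge1$ is an L with corner $(k,-k)$. In particular, the vertical arm of $x_1$ continues as the right side of $R_1$. All other shapes are unchanged. Thus (D1) and (D2) hold.

For (D3), observe that **the additions change nothing within $R_1$, $R_2$ or $R_3$**. The only added segments that run through $R_1$ belong to $b_j$ and $b_q$. These vertices are adjacent to $x_1$, so they already span $R_1$. The only added segments that run through $R_2$ belong to vertices among $x_0,\dots,x_r$. These are adjacent to $a$, so they already span $R_2$. In every other case, an added segment touches a rectangle only at a point that already belongs to the same vertex. So the intersections within the three rectangles represent exactly the required edges of the pieces.

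Outside the three rectangles, horizontal segments of different vertices have different heights, and the only vertical segments are the $r$ added arms of length $1$. The arm of $x_1$ meets no other shape. For $k\ge2$, the arm of $x_k$ meets only $x_{k-1}$, at the point $(k,1-k)$. Hence parallel segments remain disjoint, and $(*)$ gives (D3). ∎

## 3. Proof of Theorem A

Embed the planar graph $G$ inside a triangle on three new vertices, and add edges to obtain a triangulation with this outer triangle. Subdivide once every inner edge that is not in $G$, and call the result $H$. In each inner face of $H$, add a new vertex adjacent to all vertices of that face.

We obtain a triangulation $T_G$ in which $G$ is an induced subgraph disjoint from the outer triangle. Make $T_G$ a patch by taking one outer vertex as $A$ and the other two as $B$. Draw it by Proposition 1, and keep only the shapes of the vertices of $G$. By (D2) and (D3), these are L's whose intersection graph is $G$.

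Parallel arms are disjoint. So if the horizontal arm of $u$ meets the vertical arm of $v$, then the corner of $u$ is strictly to the left of the corner of $v$. This cannot also hold with $u$ and $v$ exchanged. Hence two L's have at most one common point. ∎

## 4. Proof of Theorem B

We show that, when $G$ is triangle-free, the L's just constructed can be trimmed to a contact representation.

A *crossing* is a common point of two shapes that is an end of neither. A *tail* at a crossing of $u$ and $v$ is the part of one of these two shapes from the crossing to one of its ends. In a drawing of a patch, such a tail is *spare* if

1. every shape it meets, other than $u$ and $v$, is a common neighbour of $u$ and $v$; and
2. it belongs to an inner vertex or avoids the boundary of the rectangle.

**Lemma 2.** *Suppose that no triangle of a patch $T$, except possibly its outer cycle, encloses a vertex. Then every crossing in the drawing constructed in Proposition 1 has a spare tail.*

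**Proof.** We follow the construction. The hypothesis passes to the smaller patches, and the conclusion is preserved by reflection and stretching. A single edge has no crossing. When a smaller drawing is used in a larger one, nothing changes within its rectangle. Only its non-inner vertices are prolonged, and only from the boundary of that rectangle. So spare tails remain spare tails, and it suffices to consider new crossings.

The degree-two case creates none. In Step 3, every common point outside the three rectangles is the upper end of some $x_k$. A new crossing must therefore lie at an end that was prolonged. By (D1) and (D2), no two shapes meet on the left or bottom side of a drawing. This leaves the right ends of $b_j$ and $b_q$ in $R_1$, and those of $x_1,\dots,x_r$ in $R_2$. The right end of $b_j$ in $R_1$ is the upper end of $x_1$, so it is not a crossing. Thus the new crossings are

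- those of $a$ with $x_1,\dots,x_r$, and
- that of $b_q$ with $x_1$, if $j<q$.

The triangles $a\,x_{k-1}x_k$ cover $T_2$, so by hypothesis $T_2$ has no inner vertex.

If $k\ge2$, or if $k=1$ and $j=q$, consider the tail of $x_k$ that runs from its crossing with $a$, through its corner, to its upper end. Besides $a$, it meets only $x_{k-1}$ and, if $k<r$, also $x_{k+1}$. (For $k=1$ and $j=q$, recall that $T_1$ is a single edge.) These are common neighbours of $a$ and $x_k$, and $x_k$ is inner. So this tail is spare.

If $j<q$, two crossings remain: those of $x_1$ with $a$ and with $b_q$. Both $a$ and $b_q$ end at $(r+2,1)$. Take the tail $\{r+2\}\times[-1,1]$ of $a$ and the tail $[1,r+2]\times\{1\}$ of $b_q$. They meet only the shapes of the triangle $a\,b_q\,x_1$, and they avoid the boundary of $R$ because $q\ge2$. So both are spare. ∎

**Proof of Theorem B.** Let $G$ be triangle-free and planar, and construct $H$ and $T_G$ as in Section 3. The only triangle of $H$ is the outer one. Every face of $H$ is bounded by an induced cycle, since its boundary is a subdivided triangle. The vertices added inside the faces are pairwise non-adjacent. So every other triangle of $T_G$ consists of one such vertex and an edge of its face, and bounds a face of $T_G$. Therefore Lemma 2 applies.

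Keep only the shapes of $G$. Adjacent vertices of $G$ have no common neighbour in $G$. So each remaining crossing has a tail that meets no other remaining shape except at the crossing itself.

While a crossing remains, delete what is left of its tail, keeping the crossing point. This loses no common point, creates no crossing, and makes the chosen point an end. Every shape remains a subpath of positive length of an L, so it is an L, a vertical segment or a horizontal segment. When no crossing is left, we have a contact representation of $G$. ∎
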